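\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{algorithm}[definition]{Algorithm}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Surf}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\Far}{Far}

\title{Sharp complexity thresholds for pinning multiloops}
\author{Claude}
\date{Autonomous unpublished manuscript}

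\begin{document}
\maketitle

\begin{abstract}
The pinning number of a multiloop in a surface is the least number of punctures which put it in minimal position. Simon and Stucky proved that bounding it is \textsf{NP}-complete, even for loops in the sphere.

We determine how well it can be approximated. For loops with $n$ double points the threshold is $\frac12\ln n$: the ratio $(\frac12+\epsilon)\ln n$ is achieved in polynomial time in all closed oriented surfaces, and the ratio $(\frac12-\epsilon)\ln n$ is \textsf{NP}-hard in the sphere. We also reduce the pinning problem to the hitting set problem and conversely, changing the optimum by at most $3$, so it is \textsf{W[2]}-complete. Finally we prove the conjecture of Seo, Simon and Stucky that pinning four simple strands is \textsf{NP}-complete. This was known for twenty strands, and the case of three strands is in \textsf{P}.
\end{abstract}

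\renewcommand{\contentsname}{Plan of the paper}
\tableofcontents

\section{Introduction}

\subsection*{Multiloops and their pinning numbers}

Throughout, $\Surf$ is a closed oriented surface and $\gamma\colon\sqcup_1^s\Sph^1\looparrowright\Surf$ is a \emph{multiloop}, that is a generic immersion of $s$ circles called its \emph{strands}. It is a \emph{loop} if $s=1$, and it is \emph{simple} if each strand is embedded. We write $n\ge1$ for its number of double points and $R$ for its set of \emph{regions}, the components of the complement of its image. Unless stated otherwise, $\gamma$ is \emph{filling}: its regions are discs. It is given to algorithms as a $4$-regular map, so the surface is part of the input.

\begin{definition}[pinning number]
For $P\subset R$, let $\Surf_P$ be obtained by puncturing each region of $P$. The set $P$ is \emph{pinning} if $\gamma$ is \emph{taut} in $\Surf_P$, meaning that no homotopic multiloop has fewer double points. The \emph{pinning number} $\varpi(\gamma)$ is the least cardinal of a pinning set.
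\end{definition}

The main theorem of Simon and Stucky \cite{SS} says that the problem \textsc{MultiLooPinNum} of deciding whether $\varpi(\gamma)\le p$ is \textsf{NP}-complete, even for loops in the sphere. With Seo \cite{SSS}, they showed that for simple multiloops it is in \textsf{P} when $s\le3$ and \textsf{NP}-complete when $s\ge20$, and they conjectured that hardness starts at $s=4$. We sharpen both results.

\begin{theorem}[approximation threshold]\label{thm:main}
Fix $\epsilon>0$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item A deterministic polynomial time algorithm finds, for every filling multiloop with $s$ strands and $n\ge8$ double points, a pinning set of cardinal at most
\[\left(\tfrac12+\epsilon\right)\ln(n)\,\varpi(\gamma)+2s.\]
\item It is \textsf{NP}-hard to approximate $\varpi(\gamma)$ within a factor $(\frac12-\epsilon)\ln n$, even for loops in the sphere.
\end{enumerate}
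\end{theorem}

The case $\varpi(\gamma)=0$ is recognized in polynomial time. So unless $\mathsf P=\mathsf{NP}$, the best approximation ratio is asymptotic to $\frac12\ln n$ for loops, and more generally for multiloops with $o(\ln n)$ strands.

\begin{theorem}[strand threshold]\label{thm:four}
For every fixed orientable surface and every $s\ge4$, deciding whether a simple multiloop with $s$ strands (not necessarily filling) has $\varpi(\gamma)\le p$ is \textsf{NP}-complete. In the sphere this holds for filling multiloops.
\end{theorem}

\subsection{Combinatorics of words: realizing hypergraphs}

Consider a hypergraph $H=(V,E)$ without empty edges or isolated vertices. Its size is $\|H\|=\sum_{e\in E}|e|$. A \emph{hitting set} is a subset of $V$ which meets every edge, and $\tau(H)$ is the least cardinal of such a set. Section \ref{sec:words} shows that plane topology puts no restriction on the hitting problems which occur.

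\begin{theorem}[from hypergraphs to loops]\label{thm:universal}
Given $H$, one can construct in polynomial time a loop $\gamma$ in the sphere with $O(\|H\|^2\log^2\|H\|)$ double points such that
\[\varpi(\gamma)=\tau(H)+3.\]
Moreover there are a set $Z$ of three regions contained in every pinning set, and regions $(o_v)_{v\in V}$, such that $Z\cup\{o_v\mid v\in U\}$ is pinning if and only if $U\subset V$ is a hitting set.
\end{theorem}

\subsection{Geometric topology: computing clauses}

Section \ref{sec:clauses} gives the converse reduction, for any genus and any number of strands.

\begin{theorem}[from multiloops to hypergraphs]\label{thm:clauses}
Given a filling multiloop, one can compute in polynomial time a family of subsets of $R$, called \emph{clauses}, whose hitting sets are exactly the pinning sets.
\end{theorem}

The hitting set problem is \textsf{W[2]}-complete, and under the exponential time hypothesis it has no algorithm running in time $f(p)\|H\|^{o(p)}$ \cite{CFK}. The greedy algorithm approximates it within $1+\ln|E|$ \cite{Joh}. Theorems \ref{thm:universal} and \ref{thm:clauses} transfer these facts.

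\begin{corollary}[parametrized complexity]\label{cor:W2}
Parametrized by $p$, the problem \textsc{MultiLooPinNum} is \textsf{W[2]}-complete, and under the exponential time hypothesis it cannot be solved in time $f(p)n^{o(p)}$ for any computable $f$. Both statements hold for loops in the sphere. The pinning number of any filling multiloop can be approximated within $O(\ln n)$ in polynomial time.
\end{corollary}

\subsection{Overlapping lenses: approximating the pinning number}

The constant $\frac12$ in the lower bound comes from the quadratic size of the loop in Theorem \ref{thm:universal}. Section \ref{sec:lenses} shows that this loss cannot be avoided. The guiding picture is that $d$ thin bigons through one region create about $d^2$ double points, so that only about $\sqrt n$ essentially different constraints can involve a given region. The difficulty is that bigons may share their sides, and that they are only immersed, so that one double point may serve many pairs.

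\subsection{Relations with previous works}

\paragraph{Hardness.} The reduction of \cite{SS} represents each edge of a planar graph by a thin bigon, and spends six forced pins per edge. We keep the thin bigons but immerse them in a pair of pants, so that three forced pins suffice in total. Ordering arcs by their itineraries is classical \cite{BW,CL}. The inapproximability of hitting set is due to Dinur and Steurer \cite{DS}, following Feige \cite{Fei} and Moshkovitz \cite{Mos}.

\paragraph{Simple multiloops.} Surrounding each face of a cubic plane graph by a simple loop is a construction of \cite{SSS}, where it proves hardness for an unbounded number of strands. That paper also notes that these loops can be $4$-coloured, and connects this to its conjecture. Our contribution in Section \ref{sec:four} is to merge each colour class into one strand while keeping exact control of the pinning number.

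\paragraph{Clauses and approximation.} Building on Hass--Scott \cite{HS}, clauses were computed for loops in the sphere in \cite{SS}, and for simple multiloops in \cite{SSS}. For loops in the sphere there are $O(n^2)$ of them, so the greedy algorithm has ratio about $2\ln n$. Minimal lenses go back to Steinitz, see \cite{CE}. Our algorithm combines multiplicative weights \cite{You} with random thinning, as in geometric covering problems \cite{Var}. What is new is the geometric analysis.

\subsection{Further directions of research}

The following two questions are not settled here.

\begin{question}[many strands]
Can the term $2s$ be removed from Theorem \ref{thm:main}? For an unrestricted number of strands we determine the order $\ln n$ of the best ratio, but not its constant.
\end{question}

\begin{question}[almost pinning sets]
The approximability question of \cite{SS} also allows a fixed fraction of the double points to remain removable. Is a constant ratio possible with this relaxation?
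\end{question}

\section{Combinatorics of words: realizing hypergraphs}\label{sec:words}

We will use the criterion of Hass--Scott \cite[Theorem 4.2]{HS}: a loop is taut if and only if it has no singular monogon or bigon. These are the null-homotopic subloops formed by one arc from a double point to itself, or by two arcs, disjoint in the source circle, which join the same two double points.

\subsection{From a hypergraph to a closed braid}

List the edges of $H$ as $e_1,\dots,e_m$, one of them three times and the others twice, so that $m$ is odd. Give the indices $j$ and the vertices $v$ distinct binary labels of a common length $O(\log\|H\|)$. Substituting $0\mapsto01$ and $1\mapsto10$ in these labels yields words $c(j)$ and $c(v)$. Let $c^*$ denote the word $c$ read backwards with its two letters exchanged. Put
\[B(j,v)=c(j)^*\cdot\underbrace{011110\,c(v)}_{\text{key of }v}\cdot\,c(j),\qquad
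w=\underbrace{1\,0^6\,1\,0^9\,1^9\,0\,1^6\,0}_{\text{preamble}}\ \prod_{j=1}^m\prod_{v\in e_j}B(j,v).\]
The word $w$ has length $\ell=O(\|H\|\log\|H\|)$. Extend it periodically to $(w_i)_{i\in\Z}$. Apart from the displayed runs of lengths $4,6,9$, all runs have length at most $2$. So $\ell$ is the least period, and the key of $v$ occurs only at the centres of the blocks $B(j,v)$. These centres lie in $\Z+\frac12$.

For $t\in\Z\pm\frac14$, the \emph{reading at $t$} is the sequence of the letters $w_i$ listed by increasing $|i-t|$. The readings at $t$ and $t+d$ differ when $d\in\Z\setminus\ell\Z$. We define a closed curve in the cylinder
\[\delta\colon\R/\ell\Z\to\R/\Z\times\R,\qquad \delta(t)=(t,h(t)).\]
On each of the vertical lines over $\pm\frac14$, place the $\ell$ points $\delta(t)$ from bottom to top in the lexicographic order of their readings. Between these lines, let two arcs cross once if their order changes, and not at all otherwise. We regard the two ends of the cylinder as points of $\Sph^2$.

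\begin{lemma}[the closed braid]\label{lem:braid}
One can draw $\delta$, and choose a point $z$ outside it, so that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $d\in\Z\setminus\ell\Z$, between any two zeros of $h(t)-h(t+d)$ there is an integer $k$ such that $z$ lies between $\delta(k)$ and $\delta(k+d)$.
\item For each $v$ there is a point $o_v$ through which $\delta$ passes exactly at the centres of the blocks $B(j,v)$. All other multiple points are double.
\item The regions containing the two ends are monogons, and the region containing $z$ is a bigon. Their boundaries are traced during the preamble.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The readings at $i\pm\frac14$ begin with $w_i$. So the points $\delta(i)$ with $w_i=1$ lie above those with $w_i=0$, and we put $z$ in between. Let $k<k'$ be consecutive elements of $\{i\mid w_i\ne w_{i+d}\}$. For $t\in\Z\pm\frac14$ between them, the order of $\delta(t)$ and $\delta(t+d)$ is decided by whichever of $k,k'$ is nearer to $t$. It changes at most once, so there is at most one zero in $(k,k')$.

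(ii) Consider the arcs $\delta([i+\frac14,i+\frac34])$ for which $i+\frac12$ is the centre of a block $B(j,v)$, with $v$ fixed. At either end their readings begin with the letters of the key, so they are consecutive. For $j\ne j'$, the first difference to the left of the key and the first difference to its right are equally far from the centre, and they have opposite signs. The left one is read first at $i+\frac14$ and the right one at $i+\frac34$. Hence the order of these arcs is reversed. We perform this reversal first, through a single point $o_v$, and then perform the remaining crossings generically.

(iii) Let $c$ be the centre of the run $1^9$. The points $\delta(c\pm\frac14)$ are the highest on their vertical lines, and the points $\delta(c\pm\frac34)$ are the second highest. So $\delta([c-\frac34,c+\frac34])$ crosses itself once and nothing else, and it cuts off a monogon around the upper end. The run $0^9$ does the same for the lower end.

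Let $i_1$ be the position of the $1$ in $0^610^9$, and $i_0$ that of the $0$ in $1^901^6$. Neither has an equal letter within distance $6$, whereas every other letter has one within distance $5$. Among the arcs $A_i=\delta([i-\frac34,i+\frac34])$, viewed as graphs over $[-\frac34,\frac34]$, it follows that $A_{i_1}$ stays below all the others with $w_i=1$, and $A_{i_0}$ stays above all the others with $w_i=0$. Now $A_{i_1}$ is above $A_{i_0}$ at $\pm\frac14$ and below it at $\pm\frac34$. So they bound a bigonal region containing $z$.
\end{proof}

\subsection{Doubling the braid}

Choose times $t_1<\dots<t_m$, away from the multiple points, with $t_j$ near the first letter of the first block of $e_j$. Put $t_{j+m}=t_j+\ell$. Since $m$ is odd, there is a function $g$ with $g(t+\ell)=-g(t)$ whose zeros are simple and are exactly the $t_j$. For $g$ small and generic, we obtain a loop
\[\gamma\colon\R/2\ell\Z\looparrowright\Sph^2,\qquad\gamma(t)=(t,f(t)),\qquad f=h+g.\]
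It has four double points for each crossing pair of arcs of $\delta$, and one at each $\delta(t_j)$, hence $O(\ell^2)$ in all. Its map is computed in polynomial time, using straight segments near each $o_v$.

Over $[t_j,t_{j+1}]$, the arcs $\gamma(t)$ and $\gamma(t+\ell)$ form a singular bigon, which bounds a thin immersed strip $\beta_j$ along $\delta$. This strip covers $o_v$ if and only if $v\in e_j$. The three regions in Lemma \ref{lem:braid}(iii) give two monogonal regions and a bigonal region of $\gamma$, covered by no strip. They form the set $Z$, which every pinning set must contain.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
\emph{From hitting set to pinning set.} Let $U$ be a hitting set, and puncture at the two ends, at $z$, and at the $o_v$ for $v\in U$. There is no singular monogon, since every closed subarc of $\gamma$ winds around the cylinder. A singular bigon would lift to $\R\times\R$ as the graphs of $f(t)$ and $f(t+d)$ over a common interval $I$, agreeing at its ends, with $d\in\Z\setminus2\ell\Z$.

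If $d\notin\ell\Z$, the ends of $I$ are close to two distinct zeros of $h(t)-h(t+d)$, so a lift of $z$ lies between the graphs by Lemma \ref{lem:braid}(i). Otherwise the ends of $I$ are zeros of $g$. Then $I$ contains some $[t_j,t_{j+1}]$, and a lift of $o_v$ with $v\in U\cap e_j$ lies between the graphs. In both cases the lifted bigon has winding number $\pm1$ around a puncture, so it is not null-homotopic. Hence $\gamma$ is taut.

\emph{From pinning set to hitting set.} A pinning set $P$ contains $Z$ and meets every $\beta_j$, which gives the last assertion of the theorem. Let $P'\subset P\setminus Z$ consist of the regions covered by at most two strips. Each other region of $P\setminus Z$ lies near some $o_v$, and is covered only by strips $\beta_j$ with $v\in e_j$. Let $U$ be the set of these $v$. If $U$ misses $\mu$ edges of $H$, then at least $2\mu$ strips are pinned by $P'$, so $\mu\le|P'|$. Adding to $U$ a vertex from each missed edge yields a hitting set of cardinal at most $|P|-3$.
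\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \cite{DS}, for every $\alpha>0$ it is \textsf{NP}-hard to approximate set cover, or dually $\tau(H)$, within $(1-\alpha)\ln\|H\|$. (In these instances $|V|$ is an arbitrarily small power of $|E|$, so the size may be measured by $|E|$ or by $\|H\|$.) Apply Theorem \ref{thm:universal} to a constant number $k$ of disjoint copies of $H$. Then $\varpi(\gamma)=k\tau(H)+3$ and $\ln n\le(2+o(1))\ln\|H\|$. A ratio $(\frac12-\epsilon)\ln n$ for $\varpi$ thus gives the ratio $(1+\frac3k)(1-2\epsilon+o(1))\ln\|H\|$ for $\tau$. This is below $(1-\epsilon)\ln\|H\|$ when $k$ and $\|H\|$ are large.
\end{proof}

\section{Geometric topology: computing clauses}\label{sec:clauses}

We first recall a classical description of taut multiloops, see \cite{FHS,HS,GS}. A strand is \emph{primitive} if its homotopy class is neither trivial nor a proper power.

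\begin{lemma}[lifts of taut multiloops]\label{lem:lifts}
Let $P\neq\emptyset$, and consider the lifts of the strands to the universal cover of $\Surf_P$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The lifts of a taut strand are embedded lines or circles. The multiloop is taut if and only if each strand is taut and any two lifts of distinct strands cross at most once.
\item If all strands are primitive, the multiloop is taut if and only if all lifts are embedded and any two of them cross at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\Surf_P$ a complete hyperbolic metric without cusps. Double points correspond to orbits of crossings of lifts. Two lifts with linked ends must cross, and the $j$-th power of a primitive class has at least $j-1$ double points coming from lifts with the same ends. A suitable perturbation of the geodesic representatives, with small circles for the trivial strands, has no further double points. So $\gamma$ is taut exactly when it has no further double points. To conclude, note that two lifts with the same ends cross never or infinitely often, and that other unlinked lifts cross an even number of times.
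\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clauses}]
Whether a given set is pinning can be tested in polynomial time \cite{SS,Dub}. Fix a large constant $C$. For each region $\infty$, and each closed walk $\omega$ of length at most $Cn^C$ made of one or two arcs of strands, compute
\[D(\omega,\infty)=\{o\in R\mid \omega\text{ is not null-homotopic in }\Surf_{\{o,\infty\}}\}.\]
This amounts to polynomially many word problems in free groups. Among these sets and the set $R$, the clauses are those $D$ for which $R\setminus D$ is not pinning. Supersets of pinning sets are pinning, so every pinning set meets every clause.

Conversely suppose that $P$ is not pinning. If $P=\emptyset$, it misses the clause $R$. Otherwise fix $\infty\in P$. If $\omega$ bounds an immersed disc $\Delta$ in $\Surf_P$, then $D(\omega,\infty)$ is the set of regions covered by $\Delta$. Indeed an uncovered puncture does not obstruct the null-homotopy, whereas in the universal cover of $\Surf_{\{\infty\}}$ the lifted boundary has non-zero winding number around every covered point. It thus suffices to find such a disc, with short boundary, which still prevents tautness after all the uncovered regions are punctured.

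If some strand is not taut, it has a singular monogon or bigon which bounds an immersed disc, as deduced from \cite{HS} in \cite{SS}. Its length is at most $2n$, and it does the job by Lemma \ref{lem:lifts}(a).

Otherwise two embedded lifts $a,b$ of distinct strands cross twice. Take two crossings $x,y$ which are consecutive along $a$. The arc of $a$ between them and an arc of $b$ bound a disc. By Lemma \ref{lem:lifts}(a), this disc prevents tautness as long as it is not punctured. It remains to bound the lengths of the two arcs.

The surface $\Surf_P$ retracts by deformation onto a subgraph of the map of $\gamma$, with every edge going to a path of length at most $4n$. This lifts to an equivariant map $\rho$ to a tree on which $\pi_1(\Surf_P)$ acts freely. One period of a lift goes to a path of length at most $N=8n^2$. If $a$ is a line, its period $\alpha\in\pi_1(\Surf_P)$ has translation length between $1$ and $N$, and $\rho(a)$ stays within $N$ of its axis. The same holds for $b$ and its period $\beta$. So the lengths of both arcs are polynomially bounded in terms of $n$ and the distance $d$ from $\rho(x)$ to $\rho(y)$.

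If $a$ or $b$ is a circle, then $d\le N$. If both are lines and $d>10N$, their axes share a segment longer than $2N$. Then the commutator of $\alpha$ and $\beta$ has a fixed point, so they commute, and $\alpha^i$ is a power of $\beta$ for some $1\le i\le N$. This element preserves $a\cap b$. Hence $x$ and $y$ are at most $N$ periods apart along $a$, and $d\le N^2$.
\end{proof}

\section{Overlapping lenses: approximating the pinning number}\label{sec:lenses}

Choose one edge on each strand. Let $Q_0$ consist of the regions on both sides of these edges, and let $Q$ consist of $Q_0$ and all regions of degree at most $2$. If $P\supset Q_0$, each strand crosses exactly once some arc joining punctures, so it is primitive in $\Surf_P$. By Lemma \ref{lem:lifts}(b), every pinning set containing $Q_0$ contains $Q$. Therefore
\begin{equation}\label{eq:Q}|Q|\le\varpi(\gamma)+2s.\end{equation}

\subsection{Lenses and their overlaps}

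\begin{definition}[lens]
A \emph{lens} is a disc $L$ with two corners and two sides, with an orientation preserving immersion into $\Surf_Q$, such that:
\begin{itemize}[noitemsep]
\item each side runs along a strand, and each corner covers one quadrant at a double point;
\item the rest of the preimage of $\gamma$ consists of simple arcs from one side to the other, called \emph{wires}, any two of which cross at most once.
\end{itemize}
Lenses are considered up to isomorphism. For each one we choose a side $u$ as its \emph{base}, and call the other side $v$ its \emph{top}.
\end{definition}

We draw each lens as a wiring diagram \cite{Goo}. This is a square, with $u$ at the bottom and $v$ at the top, whose vertical sides are collapsed to the left and right corners, and in which the height increases along every wire. The wires cut $L$ into \emph{cells}, each mapped homeomorphically onto a region. A \emph{half-lens} is the part of $L$ on one side of a wire.

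\begin{lemma}[pinning lenses]\label{lem:steinitz}
A set $P\supset Q$ is pinning if and only if every lens covers a region of $P$.
\end{lemma}

\begin{proof}
A lens avoiding $P$ lifts to the universal cover of $\Surf_P$ and violates Lemma \ref{lem:lifts}(b). Conversely, if that criterion fails, some disc in the cover is bounded by arcs of lifts and has at most two corners. Take one with the fewest cells. It has no reflex corner, since extending a side there would cut off a smaller such disc. For the same reason, the arcs inside it are simple, cross pairwise at most once, and never have both ends on one side. So it is a monogonal region, which $P\supset Q$ excludes, or a lens.
\end{proof}

\begin{definition}[overlap]
Given lenses $L,L'$, consider the pairs formed by a cell of $L$ and a cell of $L'$ over the same region. Glue these pairs along the corresponding edges which lie on wires in both lenses. A connected component $W$ of the result is an \emph{overlap} of $L$ and $L'$. It maps to both lenses.
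\end{definition}

\begin{lemma}[convexity]\label{lem:convex}
An intersection of open half-lenses of $L$ is connected. An overlap $W$ embeds in $L$, its sides lie on distinct arcs among the base, the top and the wires, and it is the intersection of the half-lenses determined by those wires.
\end{lemma}

\begin{proof}
An intersection of half-lenses meets each horizontal level in an interval. This interval is non-empty when each wire bounding it from the left is to the left of each wire bounding it from the right. Each of these conditions holds on an interval of heights, which proves the first claim.

At a vertex, $W$ occupies the quadrants common to $L$ and $L'$, so it has no reflex corner. Hence the components of the level sets of the height of $L$ on $W$ never merge or split. Thus $W$ is swept by a single interval, and it embeds. Going upwards, its left boundary follows wires $a_1,a_2,\dots$, where $a_{i+1}$ crosses $a_i$ from left to right. So $a_j$ starts to the left of $a_i$ whenever $i<j$, and can cross it only from left to right. It follows that these wires are distinct, and that none of them crosses the left boundary into $W$. The right boundary is symmetric. Finally, if $W$ ends at a crossing of a left and a right wire, then their half-lenses are disjoint beyond that crossing.
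\end{proof}

Every side of $W$ lies on one of the sides $u,v,u',v'$ of the two lenses, and by Lemma \ref{lem:convex} each of these carries at most one side of $W$. If the side carried by $u'$ lies on a wire of $L$, we call this wire the \emph{base wire} of $L'$ in $L$, and still denote it by $u'$. The \emph{top wire} $v'$ is defined likewise. Either may fail to exist, and $W$ is cut out of $L$ by those which exist.

If $W$ has only two sides, then $L=W=L'$. This happens when the two lenses have a corner at the same quadrant, because the two sides of the overlap at that corner use up $u,v,u',v'$. Hence \emph{a lens is determined by either of its corners}, and there are at most $4n$ lenses.

\subsection{Comparing the lenses through a point}

Fix integers $r\ge2$ and $T>2r^2+1$, and a finite multiset $S$ of regions, whose elements we call \emph{points}. Let $S(L)\subset S$ be the set of points covered by $L$. We assume that $|S(L)|\ge T$ for every lens.

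Number three boundary edges of each region outside $Q$. A cell has at most one edge on the base and one on the top, so one of its three numbered edges lies on a wire. The first such edge is the \emph{handle} of the cell, and the \emph{height} of the cell is that of the midpoint of its handle. For each point of $S(L)$ choose a lowest cell over it, and call it the \emph{cell of that point} in $L$.

\begin{definition}[high and low points]
Sort $S(L)$ by decreasing height of cells. The first $r^2$ points form $\Up(L)$, the next one is the \emph{mark} of $L$, and the next $r^2$ form $\Down(L)$. These $2r^2+1$ points, and their cells, are \emph{high}. The remaining points form $\Low(L)$.

Two lenses are \emph{comparable} if $\Low(L)\subset S(L')$ or $\Low(L')\subset S(L)$.
\end{definition}

Note that \emph{every} cell over a high point is at least as high as the cell of each low point. The \emph{type} of a wire is the pair of numbers of points covered by its left and right half-lenses.

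\begin{lemma}[lenses with a common base]\label{lem:compare}
Let $W$ be an overlap of $L_1$ and $L_2$ with a side on both bases. Let $a$ be a wire of both lenses starting from that side, with the same type in both. Then $L_1$ and $L_2$ are comparable in each of these cases:
\begin{enumerate}[label=(\roman*),noitemsep]
\item in each lens, $a$ separates two high cells;
\item the two marked cells form a cell of $W$ and have the same handle, which lies on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L_1\ne L_2$, then $W$ is a triangle with sides on the common base and on the tops $v_1,v_2$. Up to exchanging the two lenses, and exchanging left and right, we may assume that $a$ leaves $W$ through $v_1$ and that $W$ contains the right corner of $L_1$. Then $W$ is the part of $L_2$ to the left of the wire $v_1$.

The half-lens $\Delta$ of $L_1$ to the right of $a$ lies in $W$. In $L_2$ it is the triangle below the crossing $x$ of the wires $a$ and $v_1$. As the types agree, $\Delta$ covers all the points that $L_2$ covers to the right of $a$.

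In $L_2$, the crossing $x$ is higher than the cells of all low points. In case (i) this is because some cell of $\Delta$ lies over a high point of $L_2$. In case (ii) it is because the handle of the marked cell lies on $a$ below $x$. Now take a point of $\Low(L_2)$. If its cell is to the right of $a$, the point is covered by $\Delta$. Otherwise its cell is to the left of $v_1$, since $a$ is to the left of $v_1$ below $x$, and so it lies in $W$. Hence $\Low(L_2)\subset S(L_1)$.
\end{proof}

For lenses with the same mark, let $W(L,L')$ be the overlap containing the pair of marked cells. From now on, base wires and top wires refer to this overlap. We say that $L'$ \emph{undercuts} $L$ if its base wire in $L$ separates the marked cell from another high cell.

\begin{lemma}[counting undercuts]\label{lem:count}
Let $\cF$ be a family of lenses with the same mark, each covering at most $5T$ points. Let $\omega$ be the largest cardinal of a pairwise comparable subfamily. The number of pairs $(L,L')\in\cF^2$ such that $L'$ undercuts $L$ is at most $48\,n\,(5T+1)^4\omega^2$.
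\end{lemma}

\begin{proof}
First count the pairs $(L,a)$ where $a$ is a wire of $L\in\cF$ separating two high cells. Classify them by the type of $a$ and by the half-edge of $\gamma$ with which $a$ starts. A lens appears at most once in a class, because its base avoids the chosen edge of its strand, and so is an embedded arc of the source circle. Two lenses in a class are comparable, by Lemma \ref{lem:compare}(i) applied to their overlap at the foot of the wire. So there are at most $4n(5T+1)^2\omega$ pairs $(L,a)$.

Now fix $(L,a)$, and consider the $L'\in\cF$ whose base wire in $L$ is $a$. The side of $W(L,L')$ on $a$ is cut out by at most one other wire, so it contains the first or the last edge of $a$. Classify $L'$ by:
\begin{itemize}[noitemsep]
\item such an end edge of $a$ (two choices);
\item the handle of its marked cell, with the direction along it which leads to the base (six choices);
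\item the type of its wire through this handle.
\end{itemize}
Let $L_1,L_2$ be in the same class. The intersection of $W(L,L_1)$ and $W(L,L_2)$ in $L$ is connected by Lemma \ref{lem:convex}. It contains the marked cell and the cell along the end edge of $a$. So this last cell also belongs to $W(L_1,L_2)$, which therefore has a side on both bases. Followed downwards, the wire through the common handle can leave $W(L_1,L_2)$ only through this side. By Lemma \ref{lem:compare}(ii), the two lenses are comparable. So there are at most $12(5T+1)^2\omega$ choices of $L'$.
\end{proof}

We now study lenses which do not undercut one another. Call a wire of $L$ \emph{left} or \emph{right} according to the side of the marked cell on which it passes. Let $\Far(a)$ be the set of high points whose cells are separated from the marked cell by the wire $a$. Call $a$ \emph{effective} if $\Far(a)$ has at least $r$ points in each of $\Up(L)$ and $\Down(L)$.

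\begin{definition}[pieces]
The \emph{pieces} of $L$ are the subsets of cardinal $r^2-r$ of $\Up(L)$ or of $\Down(L)$. If $L$ has an effective left wire $a$ and an effective right wire $b$, we fix one such pair, and also count as pieces the four intersections of $\Far(a)$ or $\Far(b)$ with $\Up(L)$ or $\Down(L)$.
\end{definition}

\begin{lemma}[sharing pieces]\label{lem:pieces}
Consider a sequence of $2r+3$ lenses with the same mark, none of which undercuts another. Then some term covers a piece of another term.
\end{lemma}

\begin{proof}
Suppose not. In particular the lenses are distinct. Let $L,L'$ be two of them. More than $r$ points of each of $\Up(L)$ and $\Down(L)$ are missing from $S(L')$. Their cells lie outside $W(L,L')$ but are not cut off by the base wire. So the top wire $v'$ exists in $L$, the set $\Far(v')$ contains every high point missing from $S(L')$, and $v'$ is effective.

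\emph{Step 1: the effective wires of $L$ are all left or all right.} Let $a$ be any left wire and $b$ any right wire. If $\Far(a)\cap\Far(b)\ne\emptyset$, then $a$ and $b$ cross. Of the two wedges above and below the crossing, one contains the marked cell and the other contains the cells of $\Far(a)\cap\Far(b)$. So this intersection misses $\Up(L)$ or $\Down(L)$. If $L$ had effective wires of both kinds, we could apply this to $v'$ and to the fixed effective wire of the opposite kind. Then $L'$ would cover one of the four additional pieces of $L$.

By symmetry, we may keep $r+2$ lenses whose effective wires are all left.

\emph{Step 2: these lenses overlap at their right corners.} The tops $v$ and $v'$ carry distinct sides of $W(L,L')$. Going counterclockwise around this overlap, a wire following the top of a lens is a left wire of that lens, and a wire preceding the top is a right wire. If the sides on $v$ and $v'$ were adjacent, one top wire would be left and the other right. So they are not adjacent, and $W(L,L')$ is a quadrilateral with sides on $v,u,v',u'$ in cyclic order. In $L$, it contains the right corner, and its left boundary goes up along $v'$ and then along $u'$. These two wires cross at the right corner of $L'$.

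\emph{Step 3: the missing points are all different.} Take three of the lenses $L,L_1,L_2$. In $L$, let $u_i,v_i$ be the base and top wires of $L_i$, and let $x_i$ be their crossing. In $L_1$, the intersection of $W(L_1,L)$ and $W(L_1,L_2)$ is connected, and contains both the marked cell and the cell at the right corner. Hence $x_1$ lies in the closure of $W(L,L_2)$. Likewise $x_2$ lies in the closure of $W(L,L_1)$. Say that $x_1$ is no higher than $x_2$.

Suppose that a high point of $L$ is missing from both $S(L_1)$ and $S(L_2)$. Its cell is to the right of $u_1,u_2$ and to the left of $v_1,v_2$, so it lies below $x_1$. Compare the wires $u_1$ and $v_2$:
\begin{itemize}[noitemsep]
\item at the height of that cell, $u_1$ is strictly to the left of $v_2$;
\item at the height of $x_1$, it is weakly to the right of $v_2$;
\item at the height of $x_2$, it is weakly to the left of $v_2$.
\end{itemize}
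They meet at most once, and transversally, so $x_1=x_2$. Then $L_1$ and $L_2$ share a corner and are equal, a contradiction.

Fixing $L$, we have found $r+1$ disjoint sets $\Up(L)\setminus S(L_i)$ with more than $r$ points each. This contradicts $|\Up(L)|=r^2$.
\end{proof}

\subsection{Thinning a multiple cover}

Fix $\epsilon\in(0,\frac12)$ and a constant $q\in(0,1)$. Let $n$ be large, and put
\[T=\left\lceil\tfrac1q\left(\tfrac12+\epsilon\right)\ln n\right\rceil,\qquad r=\left\lceil(\ln n)^{1/4}\right\rceil.\]
Implied constants depend only on $\epsilon$ and $q$. The \emph{risk} of a set $A\subset S$ is $(1-q)^{|A|}$. It is the probability of missing $A$ when each point is kept independently with probability $q$.

\begin{proposition}[few constraints at each point]\label{prop:thin}
Suppose that every lens covers at least $T$ points of $S$. For each $p\in S$ there is a family $\cA_p$ of $O(n)$ subsets of $S$, each of cardinal at most $5T$ and of total risk $e^{-\Omega(r)}$, such that every lens with mark $p$ covers a member of $\cA_p$.
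\end{proposition}

\begin{proof}
For each lens with mark $p$ which covers more than $5T$ points, put $5T$ of them in $\cA_p$ as one set. The total risk of these sets is at most $4n\cdot n^{-5/2}$.

Let $\cF$ be the family of lenses with mark $p$ which do not yet cover a member of $\cA_p$, and let $\omega$ be as in Lemma \ref{lem:count}. While $\cF\neq\emptyset$, we enlarge $\cA_p$ in one of two ways.

\emph{Case 1: $\omega\ge|\cF|/(\sqrt n\ln^3n)$.} In a pairwise comparable family of cardinal $\omega$, some $\Low(L)$ is covered by at least $\omega/2$ members, counting $L$. Add this set to $\cA_p$. Its risk is at most $e^{-q(T-2r^2-1)}\le n^{-1/2-\epsilon+o(1)}$. As $|\cF|\le4n$, this case occurs $O(\sqrt n\ln^4n)$ times, for a total risk of at most $n^{-\epsilon+o(1)}$.

\emph{Case 2: $\omega<|\cF|/(\sqrt n\ln^3n)$.} By Lemma \ref{lem:count}, for independent uniform $L,L'\in\cF$ the probability that $L'$ undercuts $L$ is $O(\ln^{-2}n)$. So with probability at least $\frac12$ there is no undercut among $2r+3$ independent uniform members. By Lemma \ref{lem:pieces}, the probability that $L'$ covers a piece of $L$ is at least $\frac12(2r+3)^{-2}$. Choose $L$ for which at least this proportion of the $L'$ do so, and add all its pieces to $\cA_p$. There are at most $2r^{2r}+4=n^{o(1)}$ of them, with total risk at most
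\[2r^{2r}e^{-q(r^2-r)}+4e^{-qr}=e^{-\Omega(r)}.\]
This case occurs $O(r^2\ln n)=O(r^6)$ times, so the total risk remains $e^{-\Omega(r)}$.
\end{proof}

Lenses serve only in the analysis, and the algorithm works with clauses. Let $\cC$ be the family of the clauses from Theorem \ref{thm:clauses} which are disjoint from $Q$. As $|\cC|\le n^{O(1)}$, we may take $q=2^{-b}$, with a constant integer $b$, so small that $\epsilon^2T\ge1+\ln(1+|\cC|)$.

By Naor and Naor \cite{NN}, one can list in polynomial time a sample space of bit strings of any polynomial length, in which any $5Tb=O(\ln n)$ bits are within $n^{-2}$ of uniform in total variation.

\begin{algorithm}[approximate pinning]\label{algo}
Return $\emptyset$ if it is pinning, and use exhaustive search if $n$ is below a constant depending on $\epsilon$. Otherwise:
\begin{description}[noitemsep]
\item[Cover:] Start with $S=\emptyset$. While some clause of $\cC$ contains fewer than $T$ points of $S$, give each $D\in\cC$ the weight $(1-\epsilon)^{|S\cap D|}$, counting multiplicities. Add to $S$ a copy of a region which maximizes the total weight of the clauses containing it.
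\item[Thin:] Assign $b$ bits to each point of $S$. For each string of the sample space, let $P$ consist of the points whose bits all vanish.
\item[Complete:] Extend each $Q\cup P$ by running the greedy algorithm on the clauses that it misses. Return the smallest set obtained.
\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The output meets all clauses, so it is pinning. We may assume that $\varpi=\varpi(\gamma)\ge1$ and that $n$ is large.

Since $\cC$ has a hitting set of cardinal $\varpi$, each step of \emph{Cover} multiplies the total weight by at most $1-\epsilon/\varpi$. This weight starts at $|\cC|$, and exceeds $(1-\epsilon)^T$ before every step. Using $-\ln(1-\epsilon)\le\epsilon+\epsilon^2$, we get
\[|S|\le1+\frac{\varpi}{\epsilon}\left(\ln(1+|\cC|)+(\epsilon+\epsilon^2)T\right)\le(1+2\epsilon)T\varpi.\]
In particular the algorithm runs in polynomial time.

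By Lemma \ref{lem:steinitz}, the regions not covered by a given lens form a non-pinning set containing $Q$. So the lens covers a clause of $\cC$, and hence at least $T$ points. Thus Proposition \ref{prop:thin} applies. Say that $p\in S$ \emph{fails} if $P$ misses a member of $\cA_p$. Each lens covers a point of $P$ or has a failing mark. So by Lemma \ref{lem:steinitz}, adding the failing points to $Q\cup P$ gives a pinning set. The greedy completion therefore uses at most $O(\ln n)$ times as many regions as there are failing points.

Now average over the sample space. Each point fails with probability at most $e^{-\Omega(r)}+O(1/n)$, so the completion uses $o(\varpi)$ regions on average. The average of $|P|$ is at most $(q+n^{-2})|S|$. Together with \eqref{eq:Q}, this bounds the cardinal of the output by
\[(1+2\epsilon)\left(\tfrac12+\epsilon\right)\ln(n)\,\varpi+O(\varpi)+2s.\]
Running the algorithm with $\epsilon/4$ in place of $\epsilon$ gives the theorem.
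\end{proof}

\section{Simple multiloops: reducing vertex cover to four strands}\label{sec:four}

For a simple multiloop in the sphere, a \emph{bigon} will mean a component of the complement of two strands which is a disc with two corners. By the bigon criterion, a set of regions is pinning if and only if it meets every bigon \cite[Lemma 3.1]{HS}, see also \cite{SSS}.

\subsection{Discarding unwanted bigons}

\begin{lemma}[locking double points]\label{lem:lock}
Let $K$ be a set of double points of a simple multiloop $\gamma$ in the sphere. Let $k$ be the least number of regions meeting all the bigons whose closures avoid $K$. A modification of $\gamma$ near $K$ yields a simple multiloop with the same number of strands and with pinning number $k+4|K|$.
\end{lemma}

\begin{proof}
Replace each crossing $x\in K$, between strands $a$ and $b$, by the shadow of the pretzel tangle $(3,1,3)$. This consists of three vertical twists placed side by side, with $3$, $1$ and $3$ crossings. Its ends are connected as before and its seven crossings are all between $a$ and $b$, so the strands remain simple. It contains four bigonal regions and two quadrilateral ones. The $4|K|$ new bigonal regions must all be pinned.

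Each of the four corners at $x$ is replaced by three corners. So every other bigon of the new multiloop comes from a bigon of $\gamma$ with no corner in $K$. Suppose that this bigon has a point of $K$ on a side or in its interior. Then it now contains a new bigonal region, because the two bigons of a $3$-twist lie on opposite sides of each of its strands. The bigons whose closures avoid $K$ are unchanged, and contain no new region.
\end{proof}

\begin{lemma}[localization]\label{lem:local}
Let $\gamma$ be a connected simple multiloop in the sphere, and let $\Omega$ be a union of closed regions. Suppose that each component of $\Sph^2\setminus\Omega$ meets at least two strands. Then one can, in polynomial time, modify $\gamma$ away from $\Omega$, keeping it simple with the same number of strands, so that the following holds: a bigon lies in $\Omega$ if and only if its closure avoids the set $K$ of double points outside $\Omega$.
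\end{lemma}

\begin{proof}
Call \emph{free arcs} the components of the strands outside $\Omega$. We arrange that each free arc contains a double point. Suppose that one does not, say on the strand $a$ and in the component $U$ of $\Sph^2\setminus\Omega$. Follow a generic path in $U$ from it towards another strand, and stop at the first free arc which contains a double point or does not belong to $a$. The last component of $U\setminus\gamma$ traversed is bordered by a free arc of $a$ without double points, and also by an edge of another strand. Push this edge across that arc. This creates two double points and decreases the number of free arcs without any, so we repeat until none is left.

Consider now a bigon whose closure avoids $K$. Its corners lie in $\Omega$ and its sides contain no free arc, so its boundary lies in $\Omega$. Each component of $\Sph^2\setminus\Omega$ contains a point of $K$, so it lies outside the bigon. The converse is immediate.
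\end{proof}

\subsection{Merging the faces into four strands}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Membership in \textsf{NP} is proved in \cite{SSS}. We reduce from vertex cover in $2$-connected cubic planar graphs, which is \textsf{NP}-hard by Mohar \cite{Moh}. Embed such a graph $G_0$ in the sphere, with $F$ faces, and perform the following steps.

\begin{description}
\item[Colour:] Colour the faces properly with $\{1,2,3,4\}$, in polynomial time \cite{RSST}.

\item[Add spare edges:] For each face, subdivide one of its edges twice, and join the two new vertices by a \emph{spare edge} inside the face. Give the new digon a colour different from those of its two neighbours. Let $M$ be the resulting cubic map, and let $G$ be $M$ without its spare edges. Subdividing an edge twice raises the vertex cover number by one, so $\tau(G)=\tau(G_0)+F$. Every face of $M$ has a spare edge, and faces of the same colour are disjoint closed discs.

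\item[Choose trees:] For $a\in\{1,\dots,s\}$, the complement of the faces of colour $a$ is connected. So the dual graph of $M$ has a spanning tree $Y_a$ in which each face of colour $a$ is a leaf attached across a spare edge. Draw these trees in general position, crossing one another only inside the faces and polynomially many times.

\item[Thicken:] Let $D_a$ be the union of a small neighbourhood of the faces of colour $a$ and a much thinner neighbourhood of $Y_a$. It is a disc. The curves $\partial D_a$ form a simple multiloop $\gamma$ with $s$ strands. It is connected, since each tree visits every face.
\end{description}

An edge $e$ of $G$ between faces of colours $a$ and $b$ is crossed by neither $Y_a$ nor $Y_b$. So the component $B_e$ of $D_a\cap D_b$ containing $e$ is a closed bigon. The $B_e$ for the edges at a common vertex share a small triangle around that vertex, and there are no other intersections between them. Hence the least number of regions meeting all the $B_e$ is $\tau(G)$.

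Let $\Omega$ be the union of the $B_e$. We claim that they are the only bigons in $\Omega$. A corner of such a bigon is of one of two kinds.
\begin{itemize}
\item It may be a corner of the triangle at a vertex of $M$, say between $\partial D_a$ and $\partial D_b$. In the complement of these two strands, the three quadrants outside $D_a\cap D_b$ lead out of $\Omega$ into the three adjacent faces. The fourth one runs along an edge $e$ of $M$. It leaves $\Omega$ if $e$ is spare, and otherwise it belongs to $B_e$.
\item It may be a point where the boundary of a thickened tree crosses a side of some $B_e$. Then all four quadrants lead out of $\Omega$ by moving parallel to the tree.
\end{itemize}
This proves the claim, and the argument is unaffected by modifications away from $\Omega$.

The components of $\Sph^2\setminus\Omega$ correspond to the faces of $G$, and each meets the two strands running along its spare edge. Applying Lemma \ref{lem:local} and then Lemma \ref{lem:lock}, we obtain in polynomial time a set $K$ and a filling simple multiloop $\gamma'$ with $s$ strands such that
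\[\varpi(\gamma')=\tau(G_0)+F+4|K|.\]
This proves hardness in the sphere. Removing a point from one of the new bigonal regions gives a multiloop in the plane whose pinning number is smaller by one. Placing this plane as a disc in any orientable surface other than the sphere preserves its bigons, and hence its pinning number.
\end{proof}

\end{document}
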